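# Ground states and minimal growth for the $p$-Laplacian: a short proof by truncation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pinchover and Tintarev proved that the ground states of a nonnegative $p$-Schrödinger functional are exactly its global positive solutions of minimal growth. They also proved that a ground state exists exactly when a solution of minimal growth in a punctured domain has a removable singularity. We give a short proof of both statements, the same for all $1<p<\infty$. The only elliptic theory it uses is interior regularity. The argument also yields their coercivity and variational theorems, and proves a conjecture of theirs.

## 1. Statement and background

Let $\Omega\subset\mathbb R^d$ be a domain, $d\ge2$, $1<p<\infty$, and $V\in L^\infty_{\rm loc}(\Omega)$. We assume throughout that
$$Q(\varphi)=\int_\Omega\big(|\nabla\varphi|^p+V|\varphi|^p\big)\ge0$$
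for all $\varphi\in C_c^\infty(\Omega)$. By density, this holds on the space $W^{1,p}_c(\Omega)$ of compactly supported Sobolev functions. Solutions and supersolutions of
$$-\Delta_pu+Vu^{p-1}=0\tag{1}$$
are understood weakly, and are continuous functions in $W^{1,p}_{\rm loc}$.

A **ground state** is a positive $u\in C^1(\Omega)$ that is the $L^p_{\rm loc}$ limit of nonnegative $\psi_k\in C_c^\infty(\Omega)$ with $Q(\psi_k)\to0$. By mollification, one may equally take $\psi_k\in W_c^{1,p}(\Omega)$. The normalization of $\psi_k$ imposed in [PT08] only fixes a constant factor.

A *smooth compact set* is the closure of a nonempty smooth open set $\omega\Subset\Omega$. Let $K_0\subset\Omega$ be compact, possibly empty. A positive solution $u$ in $\Omega\setminus K_0$ has **minimal growth**, written $u\in\mathcal M_{K_0}$, if
$$u\le v\ \text{ on }\partial K\quad\Longrightarrow\quad u\le v\ \text{ in }\Omega\setminus K$$
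for every smooth compact $K$ with $K_0\subset\operatorname{int}K$, and every positive supersolution $v$ in $\Omega\setminus K$ that is continuous up to $\partial K$.

In [PT08] supersolutions are required to be $C^1$. Our results hold under either convention, because we prove comparison with all supersolutions and use it only with $C^1$ ones.

**Theorem 1** ([PT08, Theorems 5.8 and 5.10]).

(a) *A function is a ground state if and only if it belongs to $\mathcal M_\emptyset$.*

(b) *Let $x_0\in\Omega$ and $u\in\mathcal M_{\{x_0\}}$. Then $Q$ has a ground state if and only if the singularity at $x_0$ is removable, that is, $u$ extends to a solution in $\Omega$.*

### Previous proofs

The case $p\le d$ is due to [PT07], and the general case to [PT08]. That proof rests on:

- the Allegretto–Piepenbrink theorem and the ground state alternative of [PT07];
- the maximum principle, weak comparison principle and Dirichlet theory of [GS];
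- an analysis of isolated singularities, which for $p>d$ uses blow-up, a Liouville theorem and barriers.

The later proofs I know follow the same scheme. They treat more general operators [PR, PP, HPR] and graphs [F]. For $p>d$, the version of (b) in [HPR] assumes in one direction that $u$ has a positive limit at $x_0$. For equation (1), the existence of a limit is proved in [FP] by a three-spheres theorem.

### What is new

Sections 2–4 prove Theorem 1 without any of the results just listed. Two steps make this possible.

1. A sequence of vanishing energy for $u$ is written down directly. It is $\min(\varphi_k,u)$, where $\varphi_k$ is a minimizing sequence for a Rayleigh quotient (Lemma 2).
2. In (b) it is enough to control $u$ on one sequence of small spheres. A single application of Harnack's inequality does this for every $p$.

Section 5 derives the other principal results of [PT08] from the same lemmas. It also proves [PT09, Conjecture 6.2], and shows that the variational criterion of [PT08] is necessary and sufficient for every $p$. I know of no earlier proof of these two facts.

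## 2. Tools

### Interior regularity

Apart from basic facts on Sobolev spaces, we cite only the following. Let $v\ge0$ be a weak solution of (1) with a locally bounded potential $U$ in place of $V$. Then $v$ is $C^1$. If $B_{2r}$ is a ball compactly contained in its domain and $r^p\|U\|_{L^\infty(B_{2r})}\le1$, then
$$\sup_{B_r}v\le C\inf_{B_r}v,\qquad r\|\nabla v\|_{L^\infty(B_r)}+r^{1+\alpha}[\nabla v]_{C^\alpha(B_r)}\le C\sup_{B_{2r}}v,$$
where $C$ and $\alpha>0$ depend only on $d$ and $p$. The first estimate is Harnack's inequality [S, Tr]. The second is due to [DiB, To].

Chains of balls and the Arzelà–Ascoli theorem give two standard consequences.

**(H1)** Let $G$ be a domain, $B\Subset G$ a ball, and $U_k\to U$ in $L^\infty_{\rm loc}(G)$. Suppose that $\int_Bv_k^p=1$, and that on each open $\omega\Subset G$ the function $v_k$ is, for large $k$, a nonnegative solution with potential $U_k$. Then a subsequence converges in $C^1_{\rm loc}(G)$ to a positive solution with potential $U$.

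**(H2)** Let $z$ be a positive solution with a bounded potential in a punctured ball about $0$, and let $S_r=\{|x|=r\}$. Then $\max_{S_r}z\le C_0\min_{S_r}z$ for all small $r$, where $C_0=C_0(d,p)$. The potential affects only how small $r$ must be. This uses that $S_r$ is connected.

### Picone's identity

For $\xi,\eta\in\mathbb R^d$ put
$$D(\xi,\eta)=|\xi|^p-|\eta|^p-p|\eta|^{p-2}\eta\cdot(\xi-\eta).$$
This function is continuous and $p$-homogeneous. By strict convexity it is positive unless $\xi=\eta$. Moreover,
$$D(\xi,\zeta)\le C\big(D(\xi,\eta)+D(\eta,\zeta)\big),\tag{2}$$
$$|\xi-\eta|^p\le\varepsilon|\eta|^p+C_\varepsilon D(\xi,\eta)\qquad(\varepsilon>0).\tag{3}$$

By homogeneity and compactness, it suffices to check each inequality near each point of the unit sphere in its variables. This is immediate where the $D$-terms on the right are not all zero. At the remaining points all the vectors equal some $\xi_0\ne0$. Near such a point (3) is obvious. So is (2), since $|\cdot|^p$ has positive definite Hessian at $\xi_0$, which makes $D(\xi,\eta)$ comparable to $|\xi-\eta|^2$ nearby.

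For $\psi\ge0$ and continuous $v>0$, both in $W^{1,p}_{\rm loc}$, define
$$L(\psi,v)=D\Big(\nabla\psi,\ \psi\frac{\nabla v}{v}\Big)\ge0.$$
It vanishes exactly where $\nabla(\psi/v)=0$. In particular,
$$L(\min(\psi,v),v)=\mathbf 1_{\{\psi<v\}}L(\psi,v).\tag{4}$$
For locally bounded $\psi$, the chain rule gives Picone's identity [AH]:
$$|\nabla v|^{p-2}\nabla v\cdot\nabla\big(\psi^p/v^{p-1}\big)=|\nabla\psi|^p-L(\psi,v).\tag{5}$$
If $v$ is a positive supersolution in an open set $G\subset\Omega$, testing with $\psi^p/v^{p-1}$ gives
$$\int_GL(\psi,v)\le Q(\psi)\qquad\big(0\le\psi\in W_c^{1,p}(G)\big),\tag{6}$$
with equality if $v$ is a solution and $\psi$ is bounded. For unbounded $\psi$, apply this to $\min(\psi,n)$ and use Fatou's lemma.

Finally, if $v$ is positive and $C^1$ near the closure of a bounded open set $\omega$, then (3) gives, for every $\varepsilon>0$,
$$\int_\omega|\nabla(\psi/v)|^p\le\varepsilon\int_\omega(\psi/v)^p+C_{\varepsilon,v,\omega}\int_\omega L(\psi,v).\tag{7}$$

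## 3. Three lemmas

For a ball $B\Subset\Omega$ let
$$\lambda_B=\inf\Big\{Q(\varphi):\ \varphi\in W_c^{1,p}(\Omega),\ \int_B|\varphi|^p=1\Big\}\ge0.$$
The first lemma is a variant of the exhaustion argument in [PT08, Theorem 4.3]. A small penalty term makes it self-contained.

**Lemma 1.** *Some minimizing sequence $\varphi_k\ge0$ for $\lambda_B$ converges in $C^1_{\rm loc}(\Omega)$ to a positive solution $w$ of*
$$-\Delta_pw+Vw^{p-1}=\lambda_B\mathbf 1_Bw^{p-1}.$$
*In particular, $w$ is a supersolution of (1). Moreover, $\int_\Omega L(\varphi_k,w)\to0$.*

*Proof.* Exhaust $\Omega$ by increasing domains $\Omega_k$ with $B\Subset\Omega_k\Subset\Omega$. Minimize $Q(\varphi)+\frac1k\int|\varphi|^p$ over $\varphi\in W_0^{1,p}(\Omega_k)$ with $\int_B|\varphi|^p=1$. Since $Q\ge0$, minimizing sequences are bounded in $L^p$. Since $V$ is bounded on $\Omega_k$, they are then bounded in $W_0^{1,p}(\Omega_k)$. Rellich's theorem gives a minimizer $\varphi_k$, which we replace by $|\varphi_k|$.

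Every competitor for $\lambda_B$ is admissible for large $k$, so the minima $\lambda_k$ decrease to $\lambda_B$. Hence $Q(\varphi_k)\to\lambda_B$. In $\Omega_k$, the function $\varphi_k$ is a solution with potential $V+\frac1k-\lambda_k\mathbf 1_B$. So (H1) gives $w$ along a subsequence. Finally, (6) for the potential $V-\lambda_B\mathbf 1_B$ gives $\int L(\varphi_k,w)\le Q(\varphi_k)-\lambda_B\to0$. ∎

We say that a function *vanishes near infinity* if it vanishes outside a compact subset of $\Omega$. Theorem 1 needs the next two lemmas only for $K_0=\emptyset$.

**Lemma 2 (minimal growth gives cutoffs).** *Let $u$ be a positive solution in $\Omega\setminus K_0$ that belongs to $\mathcal M_{K_1}$ for some compact $K_1\supset K_0$. Then there are $\psi_k\in W^{1,p}_{\rm loc}(\Omega\setminus K_0)$, vanishing near infinity, with*
$$0\le\psi_k\le u,\qquad\int_{\Omega\setminus K_0}L(\psi_k,u)\to0,$$
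*such that the sets $\{\psi_k\ne u\}$ eventually avoid each compact subset of $\Omega$.*

*Proof.* Take $\varphi_k$ and $w$ from Lemma 1, for any ball. Fix a smooth compact $K$ with $K_1\subset\operatorname{int}K$, and put $G=\Omega\setminus K$. Multiply $u$ by a constant so that $u\le w/2$ on $\partial K$. By minimal growth, $u\le w/2$ in $G$.

First we show that $L(w,u)$ is integrable on $G$. Choose a smooth $\chi\ge0$ that vanishes near $K_0$ and equals $1$ on $G$. By (6), and because $\varphi_k$ converges in $C^1(K)$,
$$\int_GL(\varphi_k,u)\le Q(\chi\varphi_k)=Q(\varphi_k)+O(1)=O(1).$$
Fatou's lemma gives $\int_GL(w,u)<\infty$.

Now put $\psi_k=\min(\varphi_k,u)$ in $G$ and $\psi_k=u$ in $K\setminus K_0$. The set $E_k=\{\psi_k\ne u\}$ lies in $\{\varphi_k<w/2\}$, so it eventually avoids each compact subset of $\Omega$. In particular, $\psi_k\in W^{1,p}_{\rm loc}(\Omega\setminus K_0)$ for large $k$.

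Inequality (2), with $\eta=\varphi_k\nabla w/w$, gives
$$L(\varphi_k,u)\le C\,L(\varphi_k,w)+C\,(\varphi_k/w)^pL(w,u).$$
Therefore, by (4),
$$\int_{\Omega\setminus K_0}L(\psi_k,u)=\int_{E_k}L(\varphi_k,u)\le C\int_\Omega L(\varphi_k,w)+C\int_{E_k}L(w,u).$$
The first term tends to $0$ by Lemma 1, and the second by dominated convergence. ∎

The converse is a comparison principle of the type in [LLM, Theorem 2.7]. We prove it with a truncated form of the Díaz–Saá test functions [DS].

**Lemma 3 (cutoffs give comparison).** *Let $u$ be a positive solution in $\Omega\setminus K_0$. Let $K$ and $v$ be as in the definition of minimal growth, with $u\le v$ on $\partial K$, and let $G$ be a component of $\Omega\setminus K$. Suppose that there are nonnegative $\psi_k\in W^{1,p}_{\rm loc}(G)$, vanishing near infinity, with $\psi_k\to u$ a.e. and $\int_GL(\psi_k,u)\to0$. Then $u\le v$ in $G$.*

*Proof.* It suffices to treat $(1+\varepsilon)v$ for each $\varepsilon>0$, so we may assume $u<v$ near $\partial K$. By (4) we may also assume $\psi_k\le u$. Then $\rho=(\psi_k^p-v^p)_+$ is bounded and lies in $W_c^{1,p}(G)$.

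Test the inequality for $v$ with $\rho/v^{p-1}$, test the equation for $u$ with $\rho/u^{p-1}$, and subtract. The terms $\int V\rho$ cancel, and (5) leaves
$$0\le\int_{\{\psi_k>v\}}\big[L(\psi_k,u)-L(\psi_k,v)-L(v,u)\big].$$
Thus $\int_{\{\psi_k>v\}}L(v,u)\to0$. By Fatou's lemma, $L(v,u)=0$ a.e. on $G\cap\{u>v\}$.

It follows that $(1-v/u)_+$ has zero gradient, so it is constant in $G$. It vanishes near $\partial G\cap\Omega\subset\partial K$, and this set is nonempty because $\Omega$ is connected. Hence $u\le v$ in $G$. ∎

## 4. Proof of Theorem 1

**Step 1: a ground state belongs to $\mathcal M_\emptyset$.** Let $u$ be a ground state, with defining sequence $\psi_k$. For any ball $B\Subset\Omega$ we have $\int_B\psi_k^p\to\int_Bu^p>0$, so $\lambda_B=0$. Hence the function $w$ of Lemma 1 solves (1).

By (6), $\int L(\psi_k,w)\to0$. By (7), $\nabla(\psi_k/w)\to0$ in $L^p_{\rm loc}$, so $u/w$ is constant. Thus $u$ is a solution and $\int L(\psi_k,u)\to0$. Lemma 3, applied to an a.e. convergent subsequence, gives $u\in\mathcal M_\emptyset$.

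**Step 2: a positive solution in $\Omega$ that belongs to some $\mathcal M_{K_1}$ is a ground state.** Apply Lemma 2 with $K_0=\emptyset$. Then $\psi_k\to u$ in $L^p_{\rm loc}$, and the equality case of (6) gives $Q(\psi_k)=\int L(\psi_k,u)\to0$.

Taking $K_1=\emptyset$ completes (a). Taking $K_1=\{x_0\}$ proves the "if" part of (b), since the extension of $u$ is positive by Harnack's inequality.

**Step 3: if $\phi$ is a ground state and $u\in\mathcal M_{\{x_0\}}$, then $u/\phi$ is constant.** Take $x_0=0$. By Step 1, both $\phi$ and $u$ have minimal growth. Comparing each with multiples of the other gives, for small $r$,
$$\min_{S_r}\frac u\phi\le\frac{u(x)}{\phi(x)}\le\max_{S_r}\frac u\phi\qquad(x\in\Omega,\ |x|>r).\tag{8}$$
The left inequality shows that $m=\liminf_{x\to0}u(x)$ is finite. Choose $r_j\to0$ with $\min_{S_{r_j}}u\to m$.

We now use a classical device (cf. [GiS]). For $\varepsilon>0$, put $z=u-m+2\varepsilon$. Near $0$ we have $z\ge\varepsilon$, and $z$ is a solution with potential $V(u/z)^{p-1}$. This potential is bounded, since $u/z\le1+m/\varepsilon$. By (H2),
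$$\limsup_j\ \max_{S_{r_j}}(u-m)\le C_0\lim_j\ \min_{S_{r_j}}z=2C_0\varepsilon.$$
Since $C_0$ does not depend on $\varepsilon$, we get $\max_{S_{r_j}}u\to m$.

Along $r_j$, both outer terms of (8) therefore tend to $m/\phi(0)$. So $u$ is a multiple of $\phi$, and its singularity is removable. This completes the proof of Theorem 1. ∎

## 5. Further consequences

### The variational characterization

**Theorem 2.** *For a positive solution $u$ in $\Omega\setminus K_0$, the following are equivalent.*

(i) *$u\in\mathcal M_{K_0}$.*

(ii) *$u\in\mathcal M_{K_1}$ for some compact $K_1$ with $K_0\subset K_1\subset\Omega$.*

(iii) *For every smooth compact $K$ with $K_0\subset\operatorname{int}K$, and every nonempty open $B\Subset\Omega\setminus K$, there are nonnegative $\psi_k\in C_c^\infty(\Omega)$ with*
$$\int_B\psi_k^p=1,\qquad\int_{\Omega\setminus K}L(\psi_k,u)\to0.$$

*In (iii) it suffices to have one such $B$ in each component of $\Omega\setminus K$.*

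In [PT08], the equivalence of (i) and (iii) is proved for $p=2$ (Theorem 6.1). For $p\ne2$, that paper proves (iii)⇒(i) assuming $\nabla u\ne0$ (Theorem 7.1), and (ii)⇒(i) assuming the strong comparison principle (Proposition 5.2). The implication (ii)⇒(i) with $K_0=\emptyset$ is [PT09, Conjecture 6.2].

*Proof.* The implication (i)⇒(ii) is trivial.

For (ii)⇒(iii), take the functions of Lemma 2. Multiply them by a smooth nonnegative function that vanishes near $K_0$ and equals $1$ outside $K$. The products are bounded and lie in $W_c^{1,p}(\Omega)$, so mollifying them changes $\int_{\Omega\setminus K}L(\cdot,u)$ arbitrarily little. The mollified functions can be chosen to converge to $u$ in $L^p(B)$. Now normalize them.

For (iii)⇒(i), let $G$ be a component of $\Omega\setminus K$, and take $B\Subset G$ and $\psi_k$ as in (iii). Put $h_k=\psi_k/u$. On any smooth domain $\omega$ with $B\subset\omega\Subset G$, Poincaré's inequality gives
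$$\int_\omega h_k^p\le C\int_\omega|\nabla h_k|^p+C\int_Bh_k^p.$$
Together with (7) for a small $\varepsilon$, this bounds $h_k$ in $L^p(\omega)$. Then (7) gives $\nabla h_k\to0$ in $L^p(\omega)$. By Poincaré's inequality and the normalization, $h_k\to c=1/\|u\|_{L^p(B)}$ in $L^p_{\rm loc}(G)$. Lemma 3 applies to a subsequence of $\psi_k/c$. ∎

**Remark.** For $p=2$, [PT08, Theorem 6.1] allows the operator $-\operatorname{div}(A\nabla)+V$. Here $A$ is measurable, symmetric, locally bounded and locally uniformly elliptic, and $V\in L^q_{\rm loc}$ with $q>d/2$. The proof above covers this case with $D(\xi,\eta)=A(\xi-\eta)\cdot(\xi-\eta)$:

- Inequality (2) holds with $C=2$. Inequality (7) holds with $\varepsilon=0$ and needs no bound on $\nabla v$.
- The minimizers in Lemma 1 exist because the potential term is compact on $W_0^{1,2}(\Omega_k)$.
- By the De Giorgi–Nash–Moser and Caccioppoli estimates, a subsequence of them converges locally uniformly and in $W^{1,2}_{\rm loc}$, with gradients converging a.e. This is all that Lemma 2 uses.

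### Coercivity

**Theorem 3** ([PT08, Theorem 4.5]). *The following are equivalent. Each inequality is meant for all $\varphi\in C_c^\infty(\Omega)$, and $W$ denotes some positive continuous function on $\Omega$.*

(a) *$Q$ has no ground state.*

(b) *$Q(\varphi)\ge\int W|\varphi|^p$.*

(c) *$Q(\varphi)\ge\int W(|\nabla\varphi|^p+|\varphi|^p)$.*

(d) *$Q(\varphi)\ge c\,|\int_B\varphi|^p$ for some $c>0$ and some nonempty open $B\Subset\Omega$.*

(e) *For every closed ball $E\subset\Omega$, $\ \inf\{Q(\varphi):\varphi\in C_c^\infty(\Omega),\ \varphi\ge1\text{ on }E\}>0$.*

*If $p<d$ and $p^*=pd/(d-p)$, they are also equivalent to*

(f) *$Q(\varphi)\ge\big(\int W|\varphi|^{p^*}\big)^{p/p^*}$.*

*Proof.* Suppose $u$ is a ground state. Steps 1 and 2 give $\psi_k$ with $Q(\psi_k)\to0$ that eventually equal $u$ on each compact set. Scaling and mollifying produce test functions that are at least $1$ on any given compact set and have arbitrarily small energy. So (b)–(f) all fail.

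Suppose there is no ground state. Then $\lambda_B>0$ for every ball $B\Subset\Omega$, since otherwise Lemma 1 would produce one. Thus $\int_B|\varphi|^p\le Q(\varphi)/\lambda_B$. Applying (7) and (6) to $|\varphi|$ and $w$ improves this to
$$\|\varphi\|_{W^{1,p}(B)}^p\le C_BQ(\varphi).$$
Take a locally finite partition of unity $(\chi_j)_{j\ge1}$ subordinate to balls $B_j\Subset\Omega$. Then (c) holds with $W=\sum_j2^{-j}C_{B_j}^{-1}\chi_j$, and (c) implies (b), (d) and (e).

If $p<d$, Sobolev's inequality gives $\int_{B_j}|\varphi|^{p^*}\le C_j'\,Q(\varphi)^{p^*/p}$. The same summation yields (f). ∎

### Existence

**Theorem 4** ([PT08, Theorem 5.7]). *For every $x_0\in\Omega$, the class $\mathcal M_{\{x_0\}}$ is nonempty.*

*Proof.* For large $n$, apply Lemma 1 to $B_n=B(x_0,1/n)$ to obtain $w_n$. The functional with potential $V_n=V-\lambda_{B_n}\mathbf 1_{B_n}$ is nonnegative and has $w_n$ as a ground state. By Theorem 1(a), $w_n$ has minimal growth for $V_n$.

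Normalize $w_n$ on a fixed ball away from $x_0$. By (H1), a subsequence converges in $C^1_{\rm loc}(\Omega\setminus\{x_0\})$ to a positive solution $u$ of (1).

Let $K$ and $v$ be as in the definition of $\mathcal M_{\{x_0\}}$, with $u\le v$ on $\partial K$, and let $\varepsilon>0$. For large $n$ in the subsequence, $V_n=V$ outside $K$ and $w_n\le(1+\varepsilon)v$ on $\partial K$. Hence $w_n\le(1+\varepsilon)v$ in $\Omega\setminus K$. Let $n\to\infty$ and then $\varepsilon\to0$. ∎

## References

Theorem numbers refer to the arXiv versions.

- [AH] W. Allegretto, Y. X. Huang, A Picone's identity for the $p$-Laplacian and applications, *Nonlinear Anal.* 32 (1998), 819–830.
- [DiB] E. DiBenedetto, $C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic equations, *Nonlinear Anal.* 7 (1983), 827–850.
- [DS] J. I. Díaz, J. E. Saá, Existence et unicité de solutions positives pour certaines équations elliptiques quasilinéaires, *C. R. Acad. Sci. Paris Sér. I* 305 (1987), 521–524.
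- [F] F. Fischer, Quasi-linear criticality theory and Green's functions on graphs, arXiv:2207.05445.
- [FP] M. Fraas, Y. Pinchover, Isolated singularities of positive solutions of $p$-Laplacian type equations in $\mathbb R^d$, arXiv:1008.3873.
- [GiS] D. Gilbarg, J. Serrin, On isolated singularities of solutions of second order elliptic differential equations, *J. Analyse Math.* 4 (1955/56), 309–340.
- [GS] J. García-Melián, J. Sabina de Lis, Maximum and comparison principles for operators involving the $p$-Laplacian, *J. Math. Anal. Appl.* 218 (1998), 49–65.
- [HPR] Y. Hou, Y. Pinchover, A. Rasila, Positive solutions of the $\mathcal A$-Laplace equation with a potential, arXiv:2112.01755.
- [LLM] V. Liskevich, S. Lyakhova, V. Moroz, Positive solutions to nonlinear $p$-Laplace equations with Hardy potential in exterior domains, *J. Differential Equations* 232 (2007), 212–252; arXiv:math/0604469.
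- [PP] Y. Pinchover, G. Psaradakis, On positive solutions of the $(p,A)$-Laplacian with potential in Morrey space, *Anal. PDE* 9 (2016), no. 6; arXiv:1508.04961.
- [PR] Y. Pinchover, N. Regev, Criticality theory of half-linear equations with the $(p,A)$-Laplacian, arXiv:1409.3346.
- [PT07] Y. Pinchover, K. Tintarev, Ground state alternative for $p$-Laplacian with potential term, *Calc. Var. Partial Differential Equations* 28 (2007), 179–201.
- [PT08] Y. Pinchover, K. Tintarev, On positive solutions of minimal growth for singular $p$-Laplacian with potential term, arXiv:0707.2169.
- [PT09] Y. Pinchover, K. Tintarev, On positive solutions of $p$-Laplacian-type equations, arXiv:0901.0847.
- [S] J. Serrin, Local behavior of solutions of quasi-linear equations, *Acta Math.* 111 (1964), 247–302.
- [To] P. Tolksdorf, Regularity for a more general class of quasilinear elliptic equations, *J. Differential Equations* 51 (1984), 126–150.
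- [Tr] N. S. Trudinger, On Harnack type inequalities and their application to quasilinear elliptic equations, *Comm. Pure Appl. Math.* 20 (1967), 721–747.
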